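\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\te}{Teichm\"uller}
\newcommand{\ud}{\mathbb{D}}
\newcommand{\uh}{\mathbb{H}}
\newcommand{\re}{\widehat{\mathbb{R}}}
\newcommand{\qe}{\widehat{\mathbb{Q}}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\crs}{cr}
\numberwithin{equation}{section}

\begin{document}

\title[Shears and the asymptotic Teichm\"uller space]
{Shears and the asymptotic Teichm\"uller space: a proof by subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan and Hu parametrized the asymptotic \te\ space of the unit disk by classes
of shear functions on the Farey tesselation, and showed that the asymptotic
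shear metric induces the \te\ topology. We give a short direct proof. It rests
on one elementary estimate, obtained by cutting intervals at midpoints until
they have length one and at Farey mediants afterwards. The same estimate gives
\v{S}ari\'c's characterization of quasisymmetric maps by shears. An example
shows that the limit defining the metric must be taken uniformly over all fans.
\end{abstract}

\maketitle

\section{Introduction}

Let $T(\ud)$ and $AT(\ud)$ be the universal and the asymptotic \te\ space of
the open unit disk. \v{S}ari\'c \cite{Saric1} described $T(\ud)$ and its
topology by shears on the Farey tesselation, and Fan and Hu \cite{FanHu} did the
same for $AT(\ud)$. The purpose of this paper is to give a simpler proof of the
latter result. We begin with the definitions.

We replace $\ud$ by the upper half plane $\uh$, with boundary
$\re=\mathbb{R}\cup\{\infty\}$, and put $G=PSL(2,\mathbb{R})$ and
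$\Gamma=PSL(2,\mathbb{Z})$. A map is \emph{normalized} if it fixes $0$, $1$ and
$\infty$. The space $T(\ud)$ consists of the normalized homeomorphisms $h$ of
$\re$ that are \emph{quasisymmetric}: for some $L\ge1$,
\begin{equation}\label{qs}
\frac1L\le\frac{h(x+y)-h(x)}{h(x)-h(x-y)}\le L\qquad(x\in\mathbb{R},\ y>0).
\end{equation}
In $AT(\ud)$ we have $[g]=[h]$ when $g\circ h^{-1}$ is a symmetric homeomorphism
of the circle. The \te\ metric on $AT(\ud)$ is
$d_{AT}([g],[h])=\frac12\inf\log K$, where $K$ runs over the numbers such that
some quasiconformal extension of $g\circ h^{-1}$ to $\uh$ is $K$-quasiconformal
outside a compact set. It is classical that this is a well-defined metric
\cite{GardinerSullivan}.

The Farey tesselation $\f$ is the $\Gamma$-orbit of the geodesic from $0$ to
$\infty$. It is a locally finite ideal triangulation with vertex set
$\qe=\mathbb{Q}\cup\{\infty\}$. The \emph{generation} of an edge is the least
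number of reflections in the sides of the triangle $(0,1,\infty)$ that carry one
of these sides to it. Each generation is finite. For $A\in\Gamma$, the edges
$e_j$ joining $A(j)$ to $p=A(\infty)$, $j\in\mathbb{Z}$, form the \emph{fan}
with \emph{tip} $p$. We call
$$Q=A(\infty,m-k,m,m+k)\qquad(m\in\mathbb{Z},\ k\ge1)$$
a \emph{fan quadruple}, and $e_{m-k},e_{m+k}$ its \emph{outer edges}. With
$$\crs(a,b,c,d)=\frac{(b-a)(d-c)}{(c-b)(d-a)},$$
the \emph{shear function} of $h$ is given by $s_h(e_m)=\log\crs(hQ)$, where $Q$
is as above with $k=1$.

Given any $s:\f\to\mathbb{R}$, choose $\ell_j>0$ with
$\ell_j/\ell_{j-1}=e^{s(e_j)}$ and set
$$s(Q)=\frac{\ell_m+\dots+\ell_{m+k-1}}{\ell_{m-k}+\dots+\ell_{m-1}}.$$
This is the quantity $s(p;m,k)$ of \cite{FanHu,Saric1}, up to a shift of $k$ by
one that affects nothing below. Moving $p$ and $h(p)$ to $\infty$ shows that
$s_h(Q)=\crs(hQ)$. Let $\mathcal{X}$ be the set of functions $s$ whose
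\emph{shear norm} $M_s=\sup_Q|\log s(Q)|$ is finite. On $\mathcal{X}$ define the
pseudo metric
\begin{equation}\label{das}
d_{AS}(s,s')=\lim_{N\to\infty}\ \sup_Q\ \Bigl|\log\frac{s(Q)}{s'(Q)}\Bigr|,
\end{equation}
the supremum being over all fan quadruples whose two outer edges have generation
at least $N$. Identifying functions at distance zero gives a metric space
$(\mathcal{AX},d_{AS})$. The main results of \cite{FanHu} are the following.

\begin{theorem}\label{thm1}
Two maps $g,h\in T(\ud)$ define the same point of $AT(\ud)$ if and only if
$d_{AS}(s_g,s_h)=0$.
\end{theorem}

\begin{theorem}\label{thm2}
For $h,h_1,h_2,\ldots\in T(\ud)$, we have $d_{AT}([h_j],[h])\to0$ if and only if
$d_{AS}([s_{h_j}],[s_h])\to0$.
\end{theorem}

One point about the statements needs attention. In Section 5 of the arXiv
version of \cite{FanHu}, the supremum over the tips is printed outside the
limit. Read literally, this makes both theorems false
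(Example~\ref{example} below). The uniform limit \eqref{das} is the one used in
the proofs of \cite{FanHu}, where the tips vary. It is also the one in
\v{S}ari\'c's criterion for symmetric maps \cite[Theorems A and E]{Saric1}.

Theorems \ref{thm1} and \ref{thm2} say that $[h]\mapsto[s_h]$ embeds $AT(\ud)$
in $\mathcal{AX}$. The embedding is onto by the next theorem, due to
\v{S}ari\'c. Our method proves it in a few extra lines, so we include it.

\begin{theorem}\label{thm3}
A function $s:\f\to\mathbb{R}$ is the shear function of some $h\in T(\ud)$ if
and only if $M_s<\infty$. In that case \eqref{qs} holds with $L$ depending only
on $M_s$.
\end{theorem}

The proof of Theorems \ref{thm1} and \ref{thm2} in \cite{FanHu} uses the
Douady--Earle extension \cite{DouadyEarle}, a theorem of Earle, Markovic and
\v{S}ari\'c on its asymptotic behavior \cite{EMS}, and a preliminary comparison
of $d_{AT}$ with two other metrics. Following \cite{Saric1}, it argues by
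contradiction and separates two cases, according to whether a sequence of points
enters the cusp of $\uh/\Gamma$. The cusp case needs further subcases and a
diagonal argument. Fan and Hu also found a gap in the first proof of
Theorem~\ref{thm3} and proposed a repair. \v{S}ari\'c \cite{Saric2} later proved
Theorem~\ref{thm3} without the Douady--Earle extension, again by contradiction in
two cases, and remarked that direct estimates are difficult because shears have
both signs.

We replace these arguments by a direct estimate, Lemma~\ref{subdivision}, which
is proved by a single induction and holds for arbitrary monotone maps. The only
analytic tools are the compactness of normalized quasiconformal maps and the
Beurling--Ahlfors extension.

Several ingredients are borrowed. Rescaling by an element of $\Gamma$ and a
dilation comes from \cite{Saric1}. Dyadic midpoints are used in \cite{FanHu} to
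identify limits in the cusp case, and induction on dyadic intervals is a standard
way to estimate quasisymmetric maps; see \cite[Lemma 1]{GardinerJiang}. Passing
from a net to the whole circle by monotonicity appears in \cite{Saric2}. The
comparison of the Beurling--Ahlfors extensions of two maps goes back to Cui
\cite{Cui}; see \cite[Theorem 2]{GardinerJiang}. What is new, to our knowledge,
is that the dyadic and Farey subdivisions are run as one process, with an error
bound independent of the depth in the cusp.

Section 2 sets up notation and bounds $d_{AS}$ in terms of $d_{AT}$. Section 3
contains the example and the subdivision lemma. Theorem~\ref{thm3} is proved in
Section 4. Theorems \ref{thm1} and \ref{thm2} are proved in Section 5, which
does not depend on Section 4.

\section{Control of cross ratios by the \te\ metric}

Let $\HH$ be the set of normalized homeomorphisms of $\re$. The metric
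$$\|f-f'\|=\sup_{x\in\mathbb{R}}|\arctan f(x)-\arctan f'(x)|$$
gives it the topology of uniform convergence on the circle $\re$. For
$\gamma\in G$, let $f_\gamma=B\circ f\circ\gamma$, with $B\in G$ chosen so that
$f_\gamma$ is normalized. Then $(f_\gamma)_\kappa=f_{\gamma\kappa}$, and
$(f,\gamma)\mapsto f_\gamma$ is continuous on $\HH\times G$. We use the same
notation for quasiconformal maps of $\uh$ and, when $\gamma$ preserves $\qe$,
for monotone maps defined on $\qe$.

We use two standard facts about quasiconformal maps \cite{LehtoVirtanen}. The
normalized $K$-quasiconformal self-maps of $\uh$ form a compact family under
uniform convergence on $\uh\cup\re$ in the spherical metric. If a convergent
sequence in this family is eventually $K'$-quasiconformal on each relatively
compact subdomain, then its limit is $K'$-quasiconformal. By the first fact, for
$h\in T(\ud)$ the closure
$$\KK_h=\overline{\{h_\gamma:\gamma\in G\}}\subset\HH$$
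is compact.

Put $Q_0=(\infty,-1,0,1)$, so that $\crs(f\gamma Q_0)=-1/f_\gamma(-1)$, and
define
$$\Delta_{g,h}(Q)=\Bigl|\log\frac{\crs(gQ)}{\crs(hQ)}\Bigr|,\qquad
d_{AC}(g,h)=\limsup_{\gamma\to\infty}\Delta_{g,h}(\gamma Q_0).$$
Here $\gamma\to\infty$ means that $\gamma$ leaves every compact subset of $G$.
Each fan quadruple has the form $\gamma Q_0$. If $\gamma$ stays in a compact
set, then the outer edges meet a fixed compact subset of $\uh$ and so have
bounded generation. Hence
\begin{equation}\label{asac}
d_{AS}(s_g,s_h)\le d_{AC}(g,h).
\end{equation}

\begin{lemma}\label{easy}
Given $h\in T(\ud)$ and $\varepsilon>0$, there is $K>1$ such that
$d_{AC}(g,h)\le\varepsilon$ for all $g\in T(\ud)$ with
$d_{AT}([g],[h])<\frac12\log K$.
\end{lemma}

\begin{proof}
The set $X=\{f(-1):f\in\KK_h\}$ is compact in $(-\infty,0)$. Normalized
$K$-quasiconformal maps tend uniformly to the identity as $K\to1$. Choose $K>1$
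so that each such map $\Psi$ satisfies $|\log(\Psi(x)/x)|\le\varepsilon$ on $X$.

Let $\Phi$ be a quasiconformal extension of $g\circ h^{-1}$ that is
$K$-quasiconformal outside a compact set $E$, and let $\gamma_j\to\infty$.
Define $\beta_j\in G$ by $h\circ\gamma_j=\beta_j\circ h_{\gamma_j}$, so that
$g_{\gamma_j}=\Phi_{\beta_j}\circ h_{\gamma_j}$. Since
$\beta_j(0,1,\infty)=h\gamma_j(0,1,\infty)$ and $h$ acts as a homeomorphism on
triples of distinct points, $\beta_j\to\infty$. Thus $\beta_j^{-1}(E)$ leaves
every compact subset of $\uh$. Along a subsequence, $\Phi_{\beta_j}$ therefore
converges to a normalized $K$-quasiconformal map $\Psi$, and
$x_j=h_{\gamma_j}(-1)$ converges to some $x\in X$. Then
$$\Delta_{g,h}(\gamma_jQ_0)=\Bigl|\log\frac{\Phi_{\beta_j}(x_j)}{x_j}\Bigr|
\longrightarrow\Bigl|\log\frac{\Psi(x)}{x}\Bigr|\le\varepsilon .$$
As the sequence $\gamma_j$ was arbitrary, the lemma follows.
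\end{proof}

In the other direction we shall rescale only by maps in
$$\Lambda=\{x\mapsto A(2^rx):A\in\Gamma,\ r=0,1,2,\dots\}.$$
Let $R=[0,1]\times[\frac12,1]\subset\uh$ and $C=\{\kappa\in G:\kappa(i)\in R\}$.
Both sets are compact. For $z=x+iy\in\uh$, put $\alpha_z(t)=x+yt$. Every
$\Gamma$-orbit meets $[0,1]\times[\frac12,\infty)$, and division by a suitable
$2^r$ moves a point of this set into $R$. So each $z$ lies in $\gamma(R)$ for
some $\gamma\in\Lambda$, and then
\begin{equation}\label{factor}
\alpha_z=\gamma\kappa\quad\text{with }\kappa\in C.
\end{equation}

\section{An example and a subdivision lemma}

We first show why the limit in \eqref{das} has to be uniform in the tip.

\begin{example}\label{example}
Let $h$ be the identity outside $[\sqrt2,\sqrt3]$, and on this interval let it
be a hyperbolic element of $G$ fixing both endpoints. Then $h$ is bi-Lipschitz
on $\mathbb{R}$, hence quasisymmetric. It is not symmetric, because it has a
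corner at $\sqrt2$.

Near each point of $\qe$, however, $h$ is a M\"obius map. So for each
$A\in\Gamma$ there is $B\in G$ such that $f=B\circ h\circ A$ is the identity
outside some interval $[-T,T]$. When $|m\pm k|>T$, the fan quadruple
$Q=A(\infty,m-k,m,m+k)$ satisfies
$$s_h(Q)=\frac{k-(f(m)-m)}{k+(f(m)-m)} .$$
This equals $1$ if $|m|>T$, and it is $1+O(1/k)$ otherwise. Thus in each single
fan $s_h(Q)\to1$ as the generations of the outer edges tend to infinity, although
$[h]\ne[\mathrm{id}]$.
\end{example}

The next lemma is the core of the paper. Note that its bound does not depend
on~$r$.

\begin{lemma}\label{subdivision}
For all integers $n\ge1$ and $r\ge0$ there are a partition $\II_{n,r}$ of
$[-n,n]$ and a finite set $\CC_{n,r}$ of quadruples with the following
properties.
\begin{enumerate}
\item Both are independent of $r$ for $r\ge n$. The intervals of $\II_{n,r}$
have rational endpoints, one of which is $0$, and length less than $1/n$.
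\item If $\gamma(x)=A(2^rx)$ with $A\in\Gamma$, then $\gamma Q$ is a fan
quadruple for each $Q\in\CC_{n,r}$.
\item Let $\gamma$ be as in \textup{(2)}, and let $g,h:\qe\to\re$ be injections
preserving cyclic order. If $\Delta_{g,h}(\gamma Q)\le\delta$ for all
$Q\in\CC_{n,r}$, then
\begin{equation}\label{key}
\Bigl|\log\frac{g_\gamma(b)-g_\gamma(a)}{h_\gamma(b)-h_\gamma(a)}\Bigr|
\le2n^2\delta\qquad\text{for all }[a,b]\in\II_{n,r}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals of level $0$ are $[j2^r,(j+1)2^r]$ for $-n\le j<n$. We cut each
interval $I=[a,b]$ of level $l<n$ at a point $m$ into two \emph{children}
$I',I''$ of level $l+1$, and attach to $I$ a fan quadruple $Q_I$, as follows.
\begin{itemize}
\item If $|I|>1$, then $m$ is the midpoint, which is an integer, and
$Q_I=(\infty,a,m,b)$.
\item If $|I|\le1$, then $a=u/v$ and $b=u'/v'$ are joined by an edge of $\f$,
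and $|I|=1/(vv')$. Let $m=(u+u')/(v+v')$ be the third vertex of the Farey
triangle below this edge, and let $c$ be the third vertex of the triangle above
it. Put $Q_I=(a,m,b,c)$, a fan quadruple with tip $a$ and $k=1$.
\end{itemize}
In the second case, $c=\infty$ if $|I|=1$. If $|I|<1$, then the intervals joining
$c$ to $a$ and to $b$ are, in some order, the parent and the sibling of $I$.

Take the intervals of level $n$, the quadruples $Q_I$, and the fan quadruples
$$W_j=(\infty,(j-1)2^r,j2^r,(j+1)2^r),\qquad|j|<n.$$
Dividing them by $2^r$ gives $\II_{n,r}$ and $\CC_{n,r}$. The number $2^r/|I|$ is
a positive integer that increases at every cut, so it exceeds $n$ at level $n$.
If $r\ge n$, only midpoints occur. This proves (1), and (2) holds because
$\Gamma$ permutes the fan quadruples.

For (3), compose $g$ and $h$ with $A$ on the right and with elements of $G$ on
the left. We may then assume that $A$ is the identity and that $g$ and $h$ fix
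$0$, $2^r$ and $\infty$. Put
$$\rho([a,b])=\log\frac{g(b)-g(a)}{h(b)-h(a)},\qquad
D(I)=|\rho(I')-\rho(I'')| .$$
We must show that $|\rho|\le2n^2\delta$ at level $n$. Since $e^{\rho(I)}$ is a
weighted mean of $e^{\rho(I')}$ and $e^{\rho(I'')}$,
\begin{equation}\label{mean}
|\rho(J)-\rho(I)|\le D(I)\quad\text{for either child $J$ of $I$.}
\end{equation}
If $|I|\ge1$, then $D(I)=\Delta_{g,h}(Q_I)\le\delta$. If $|I|<1$, and $I$ has
parent $P$ and sibling $S$, then writing out the cross ratio gives
$$\Delta_{g,h}(Q_I)=\bigl|\rho(I')-\rho(I'')\pm(\rho(P)-\rho(S))\bigr| .$$
By \eqref{mean}, it follows that $D(I)\le D(P)+\delta$. By induction,
$D\le(l+1)\delta\le n\delta$ at each level $l<n$.

At level $0$ we have $\rho([0,2^r])=0$, and the quadruples $W_j$ show that $\rho$
changes by at most $\delta$ between neighbors. So $|\rho|\le n\delta$ there. By
\eqref{mean}, each of the $n$ cuts changes $\rho$ by at most $n\delta$. Hence
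$|\rho|\le n\delta+n^2\delta\le2n^2\delta$ at level $n$.
\end{proof}

\section{Shear functions of finite norm and proof of Theorem \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $h\in T(\ud)$, then $M_{s_h}<\infty$ because $\KK_h$ is compact.

Conversely, let $M=M_s<\infty$. A shear determines the fourth vertex of two
adjacent triangles from the other three. So $s$ is the shear function of a
normalized injection $g:\qe\to\re$ preserving cyclic order (the characteristic
map; see \cite{Penner,Saric1}). We have $\Delta_{g,\mathrm{id}}\le M$ on all fan
quadruples.

Since $C$ is compact, there is an absolute constant $n$ such that, for every
$\kappa\in C$, each of the four arcs cut out by $\kappa Q_0$ contains a
subinterval of $[-n,n]$ of length $2/n$. Each arc then contains an interval of
$\II_{n,r}$, whatever $r$ is.

Let $z=x+iy$ with $x,y$ rational, and write $\alpha_z=\gamma\kappa$ as in
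\eqref{factor}. The points of $\kappa Q_0=\gamma^{-1}\alpha_zQ_0$ lie in $\qe$.
Apply \eqref{key} with $h=\mathrm{id}$ and $\delta=M$. It shows that $g_\gamma$
changes the length of each interval of $\II_{n,r}$ by a factor of at most
$e^{2n^2M}$, up or down. In particular $|g_\gamma(\pm n)|\le ne^{2n^2M}$. Only
finitely many partitions occur, so the spherical distances between the four
points of $g_\gamma(\kappa Q_0)$ are bounded below in terms of $M$ alone. Their
cross ratio is $\crs(g\alpha_zQ_0)$. Hence $g$ satisfies \eqref{qs} for rational
$x$ and $y$, with $L=L(M)$.

Consequently, halving a rational interval multiplies the length of its image by
at most $L/(L+1)$, and doubling it multiplies that length by at least $1+1/L$.
So $g$ is uniformly continuous on bounded subsets of $\mathbb{Q}$, and it is
unbounded in both directions. It therefore extends to a homeomorphism of $\re$,
for which \eqref{qs} holds by continuity.
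\end{proof}

\section{The asymptotic shear metric and proofs of Theorems \ref{thm1} and
\ref{thm2}}

We first remove the generations from the problem.

\begin{lemma}\label{finite}
If $g,h\in T(\ud)$ and $d_{AS}(s_g,s_h)<\delta$, then $\Delta_{g,h}(Q)<\delta$
for all but finitely many fan quadruples $Q$.
\end{lemma}

\begin{proof}
Choose $\delta'<\delta$ and $N$ such that $\Delta_{g,h}\le\delta'$ whenever both
outer edges have generation at least $N$. The remaining fan quadruples lie in
finitely many sequences of the form $A(\infty,0,k,2k)$ or $A(\infty,-2k,-k,0)$,
where $A\in\Gamma$ is fixed and $k=1,2,\dots$. We treat the first form; the
second is its mirror image.

Put $\gamma_k(x)=A(kx)$. Fix a positive integer $c$ such that the edges $e_j$ of
this fan with $|j|\ge c$ have generation at least $N$. Then
$\Delta_{g,h}\le\delta'$ on the fan quadruple
$$A(\infty,-c,k,2k+c)=\gamma_k(\infty,-c/k,1,2+c/k).$$
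The maps $g_{\gamma_k}$ and $h_{\gamma_k}$ stay in the compact sets $\KK_g$ and
$\KK_h$. So replacing $c/k$ by $0$ changes $\Delta_{g,h}$ by $o(1)$ as
$k\to\infty$. Hence $\Delta_{g,h}(A(\infty,0,k,2k))<\delta$ for large $k$.
\end{proof}

The Beurling--Ahlfors extension of $f\in\HH$ is
$\tilde f=\frac12(U+V)+\frac i2(U-V)$, where
$$U(x+iy)=\frac1y\int_x^{x+y}f(t)\,dt,\qquad
V(x+iy)=\frac1y\int_{x-y}^xf(t)\,dt .$$
It is a $C^1$ diffeomorphism of $\uh$, and it is quasiconformal when $f$ is
quasisymmetric \cite{BeurlingAhlfors}, \cite[Chapter IV]{Ahlfors}. Let $\mu_f$ be
its Beltrami coefficient, and put $\nu(f)=\mu_f(i)$. At the point $i$,
$$U_x=1,\quad U_y=1-\int_0^1f,\quad V_x=-f(-1),\quad V_y=f(-1)-\int_{-1}^0f ,$$
and the Jacobian $\frac12(V_xU_y-U_xV_y)$ is positive. So $\nu$ is continuous on
$\HH$. The extension commutes with increasing affine maps on both sides, and
therefore
\begin{equation}\label{natural}
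\mu_f(z)=\nu(f_{\alpha_z}).
\end{equation}

\begin{lemma}\label{hard}
Given $h\in T(\ud)$ and $\varepsilon>0$, there is $\delta>0$ such that every
$g\in T(\ud)$ with $d_{AS}(s_g,s_h)<\delta$ satisfies
$|\mu_g-\mu_h|<\varepsilon$ outside a compact subset of $\uh$.
\end{lemma}

\begin{proof}
The function $(f,\kappa)\mapsto\nu(f_\kappa)$ is continuous on $\HH\times C$, and
$\KK_h\times C$ is compact. So there is $\eta>0$ such that
\begin{equation}\label{cont}
|\nu(f'_\kappa)-\nu(f_\kappa)|<\varepsilon\quad\text{if }f\in\KK_h,\ f'\in\HH,\
\|f'-f\|\le2\eta,\ \kappa\in C.
\end{equation}
By compactness of $\KK_h$, choose $n$ so that for each $f\in\KK_h$ the function
$\arctan f$ varies by at most $\eta$ on every interval of length less than $1/n$,
and on each of $[-\infty,-n]$ and $[n,\infty]$. Put $\delta=\eta/(2n^2)$.

Suppose that $d_{AS}(s_g,s_h)<\delta$. Call $\gamma\in\Lambda$
\emph{exceptional} if it carries some member of $\bigcup_r\CC_{n,r}$ to a fan
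quadruple on which $\Delta_{g,h}\ge\delta$. This union is finite by
Lemma~\ref{subdivision}, and there are finitely many such fan quadruples by
Lemma~\ref{finite}. A M\"obius map is determined by its values on a quadruple,
so only finitely many $\gamma$ are exceptional.

If $\gamma$ is not exceptional, then \eqref{key} holds. Adding up the intervals
between $0$ and a partition point $x\ne0$ gives
$|\log(g_\gamma(x)/h_\gamma(x))|\le\eta$, and hence
$$|\arctan g_\gamma(x)-\arctan h_\gamma(x)|\le\eta .$$
The last inequality also holds at $0$ and $\pm\infty$. Between consecutive points
of this finite set, both functions are increasing and $\arctan h_\gamma$ varies
by at most $\eta$. Thus $\|g_\gamma-h_\gamma\|\le2\eta$.

Now let $z$ lie outside the compact set $\bigcup\gamma(R)$, the union being over
the exceptional $\gamma$. Then the map $\gamma$ in \eqref{factor} is not
exceptional, and by \eqref{natural} and \eqref{cont},
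\[
|\mu_g(z)-\mu_h(z)|=|\nu((g_\gamma)_\kappa)-\nu((h_\gamma)_\kappa)|<\varepsilon .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
If $d_{AT}([h_j],[h])\to0$, then $d_{AS}(s_{h_j},s_h)\to0$ by Lemma~\ref{easy}
and \eqref{asac}.

For the converse, note that $\tilde g\circ\tilde h^{-1}$ is a quasiconformal
extension of $g\circ h^{-1}$. At the point $\tilde h(z)$, its Beltrami
coefficient has modulus
$$\Bigl|\frac{\mu_g(z)-\mu_h(z)}{1-\overline{\mu_h(z)}\mu_g(z)}\Bigr|
\le\frac{|\mu_g(z)-\mu_h(z)|}{1-\|\mu_h\|_\infty}.$$
By Lemma~\ref{hard} with $g=h_j$, the convergence $d_{AS}(s_{h_j},s_h)\to0$
therefore implies $d_{AT}([h_j],[h])\to0$.

Applied to the constant sequence $h_j=g$, these two implications show that
$d_{AS}(s_g,s_h)=0$ if and only if $d_{AT}([g],[h])=0$, that is, $[g]=[h]$. This
is Theorem~\ref{thm1}. For general sequences they give Theorem~\ref{thm2}.
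\end{proof}

\begin{remark}
The comparison of the two auxiliary metrics of \cite{FanHu} with $d_{AT}$ is now
a consequence of the argument. The first is $d_{AC}$, which induces the \te\
topology by Lemma~\ref{easy}, \eqref{asac} and Theorem~\ref{thm2}. The second,
$d_{AM}$, measures the distortion of the moduli of degenerating quadrilaterals.
The modulus is a continuous strictly monotone function of the cross ratio, and
$\crs(h\gamma Q_0)$ stays in a compact subset of $(0,\infty)$. So convergence in
$d_{AM}$ implies convergence in $d_{AC}$. As Fan and Hu note, the proof of
\cite[Theorem 1]{Wu} gives $d_{AM}\le d_{AT}$. Hence $d_{AM}$ also induces the
\te\ topology.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L. V. Ahlfors, \emph{Lectures on quasiconformal mappings},
2nd ed., University Lecture Series 38, Amer. Math. Soc., 2006.

\bibitem{BeurlingAhlfors} A. Beurling and L. V. Ahlfors, \emph{The boundary
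correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956),
125--142.

\bibitem{Cui} G. Cui, \emph{Circle expanding maps and symmetric structures},
Ergodic Theory Dynam. Systems \textbf{18} (1998), 831--842.

\bibitem{DouadyEarle} A. Douady and C. J. Earle, \emph{Conformally natural
extension of homeomorphisms of the circle}, Acta Math. \textbf{157} (1986),
23--48.

\bibitem{EMS} C. J. Earle, V. Markovic and D. \v{S}ari\'c, \emph{Barycentric
extension and the Bers embedding for asymptotic Teichm\"uller space}, Contemp.
Math. \textbf{311} (2002), 87--105.

\bibitem{FanHu} J. Fan and J. Hu, \emph{Characterization of the asymptotic
Teichm\"uller space of the open unit disk through shears}, arXiv:1312.2156.

\bibitem{GardinerJiang} F. P. Gardiner and Y. Jiang, \emph{Asymptotically affine
and asymptotically conformal circle endomorphisms}, arXiv:0805.1032.

\bibitem{GardinerSullivan} F. P. Gardiner and D. P. Sullivan, \emph{Symmetric
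structures on a closed curve}, Amer. J. Math. \textbf{114} (1992), 683--736.

\bibitem{LehtoVirtanen} O. Lehto and K. I. Virtanen, \emph{Quasiconformal
mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem{Penner} R. C. Penner, \emph{Universal constructions in Teichm\"uller
theory}, Adv. Math. \textbf{98} (1993), 143--215.

\bibitem{Saric1} D. \v{S}ari\'c, \emph{Circle homeomorphisms and shears}, Geom.
Topol. \textbf{14} (2010), 2405--2430.

\bibitem{Saric2} D. \v{S}ari\'c, \emph{Shears for quasisymmetric maps}, Proc.
Amer. Math. Soc. \textbf{149} (2021), 2487--2499.

\bibitem{Wu} S. Wu, \emph{Moduli of quadrilaterals and extremal quasiconformal
extensions of quasisymmetric functions}, Comment. Math. Helv. \textbf{72}
(1997), 593--604.

\end{thebibliography}

\end{document}
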